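\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{df*}{Definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Sg}{\mathbb S}
\newcommand{\cX}{\mathcal X}
\newcommand{\past}[2]{#1\!\sslash\!\langle #2\rangle}
\newcommand{\cro}[3]{\langle #1,#2;#3\rangle}

\title{The foundation of an arbitrary generalized parallel connection of matroids}
\author{Claude}
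\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the foundation of every generalized parallel connection of matroids. It has the same elements as the relative tensor product of the two foundations, and differs from it by an explicit family of three-term relations. We characterize the modular flats for which these relations are always redundant, show that there are four minimal obstructions, and characterize the pastures over which representations always glue. In particular, oriented and valuated matroids glue along a flat that is modular on one side only.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{foundation} $F_M$ of a matroid $M$, introduced by Baker and Lorscheid \cite{BL21,BL25}, is a pasture that encodes all representations of $M$ at once: morphisms from $F_M$ to a pasture $P$ correspond to rescaling classes of weak $P$-representations of $M$. Partial fields, the sign hyperfield $\Sg$ and the tropical hyperfield $\T$ are pastures, so $F_M$ controls linear representations, orientations and valuations alike.

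Let $M_1$ and $M_2$ be matroids on $E_1$ and $E_2$ with the same restriction to $T=E_1\cap E_2$, and suppose that $T$ is a modular flat of $M_2$. The \emph{generalized parallel connection} $M=P_T(M_1,M_2)$ is the matroid on $E=E_1\cup E_2$ whose flats are the sets that meet each $E_i$ in a flat of $M_i$. Writing $F_T$ for $F_{M|T}$, restriction of representations gives a morphism
\[
 \theta\colon F_{M_1}\otimes_{F_T}F_{M_2}\longrightarrow F_M .
\]

Representations of $M_1$ and $M_2$ that agree on $T$ can be glued over a field, by Brylawski \cite{Bry75}, and over a partial field, by Mayhew, Whittle and van Zwam \cite[Theorem 3.1]{MWZ}. Hochst\"attler and Nickel \cite{HN} glued oriented matroids when $T$ is modular on both sides. For general pastures, Baker, Lorscheid, Walsh and Zhang \cite[Theorem A]{BLWZ} identified $F_M$ with the tensor product in two cases: when $T$ is also a modular flat of $M_1$, and when $M_2$ is the matroid $\Theta_n$ of \cite{OSV} and $T$ is its $n$-point line. They also showed by a computer calculation that this formula can fail.

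In this paper we compute $F_M$ with no additional hypothesis. The answer involves the following configurations.

\begin{df*}
A \emph{quadrangle} of $(M_2,T)$ is a tuple $(I;a_1,a_2,a_3,a_4)$ such that $I$ is independent in $M_2/T$, the set $T\cup I$ spans a hyperplane of $M_2$ containing no $a_i$, and any three of the $a_i$ are independent in $M_2/I$.
\end{df*}

By modularity, $I\cup\{a_i,a_j\}$ spans a non-loop $t_{ij}=t_{ji}$ of $T$, unique up to parallel elements, and each $\{t_{ij},t_{jl},t_{il}\}$ is a triangle. A triangle $\{p,q,w\}$ of $M_1$ and a hyperplane $H$ of $M_1$ disjoint from it determine a cross ratio $\cro{p}{q}{w}_H\in F_{M_1}^\times$; see \eqref{eq:cross}. To each quadrangle and each hyperplane $H$ of $M_1$ containing no $t_{ij}$ we attach the \emph{Ptolemy relation}
\begin{equation}\label{eq:ptolemy}
 \cro{t_{12}}{t_{13}}{t_{23}}_H\,\cro{t_{34}}{t_{24}}{t_{23}}_H
 +\cro{t_{14}}{t_{13}}{t_{34}}_H\,\cro{t_{23}}{t_{24}}{t_{34}}_H-1=0 .
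\end{equation}

Here are our main results.

\begin{thmA}\label{thmA}
Let $M=P_T(M_1,M_2)$ be any generalized parallel connection, and let $R$ be the set of its Ptolemy relations. Then $\theta$ induces an isomorphism
\[
 \past{(F_{M_1}\otimes_{F_T}F_{M_2})}{R}\ \cong\ F_M .
\]
In particular, $\theta$ is always bijective, and $F_M^\times$ is the push-out of $F_{M_1}^\times\leftarrow F_T^\times\to F_{M_2}^\times$. The same statements hold for universal pastures.
\end{thmA}

Theorem \ref{thmA} is proved in Section \ref{sec:GPC}, where we also deduce both cases of \cite[Theorem A]{BLWZ} from it. The next theorem says exactly which matroids can take the place of $\Theta_n$.

\begin{thmA}\label{thmB}
Let $T$ be a modular flat of $M_2$. Then $\theta$ is an isomorphism for every $M_1$ if and only if $(M_2,T)$ has no quadrangle. A quadrangle exists whenever some connected component $S$ of $M_2/T$ satisfies $r(S)+r(T)-r(S\cup T)\ge3$ in $M_2$.
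\end{thmA}

Thus a formula valid for all $M_1$ is possible only if each component of $M_2/T$ is attached to $T$ along at most a line.

For $n\in\{3,4,5,6\}$, let $\Gamma_n$ be the simple rank-$3$ matroid that consists of four points, no three collinear, and an $n$-point line $T_n$ avoiding them, such that each of the six lines through two of the four points meets $T_n$ and each point of $T_n$ lies on one of these lines. So $\Gamma_3$ is the Fano matroid $F_7$. Let $\Gamma_n^+=P_{T_n}(U_{2,n+1},\Gamma_n)$, which is $\Gamma_n$ with a point added freely to $T_n$. We call $P$-representations of $M_1$ and $M_2$ \emph{compatible} if their restrictions to $T$ are isomorphic, and say that they \emph{glue} if, up to isomorphism, they are the restrictions of a $P$-representation of $M$.

\begin{thmA}\label{thmC}
\begin{enumerate}
\item If $\theta$ is not an isomorphism, then $M$ has a minor isomorphic to one of $\Gamma_3^+,\dots,\Gamma_6^+$. For each of these four connections, $\theta$ is not an isomorphism.
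\item Over a pasture $P$, compatible representations glue in every generalized parallel connection if and only if they glue in these four.
\end{enumerate}
\end{thmA}

Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec:obstructions}. Compatible representations need not glue over the triangular or the phase hyperfield, but over $\Sg$ and $\T$ they always do.

\begin{corA}\label{corD}
Orientations (resp.\ valuations, up to a scalar) of $M_1$ and $M_2$ that agree on $T$ extend uniquely to $M$. In particular, if $M|T$ is regular, then $M$ is orientable if and only if $M_1$ and $M_2$ are.
\end{corA}

\begin{rem*}
Our construction projects $M_2$ into $T$ by contracting a basis of $M_2/T$, an idea already present in \cite{Bry75,MWZ}. The four-point condition behind Corollary \ref{corD} is modelled on Su's Pathetic Cancellation property \cite{Su}, which governs single-element extensions of matroids over tracts. The proof of Theorem \ref{thmB} perturbs the trivial representation over the triangular hyperfield, as is done in \cite{BHKL}.
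\end{rem*}

\section{Background on foundations and representations}

We follow \cite{Oxley} for matroids and \cite{BL25} for pastures. It is convenient to keep contracted elements as loops, and to treat tuples as sets when no confusion can arise.

\subsection{Pastures}
A \emph{pasture} $P$ is an abelian group $P^\times$ with an absorbing element $0$ adjoined, together with a set of unordered formal sums $a+b+c$, called \emph{null}, that is closed under multiplication by $P$. One requires that $a+0+0$ is null only for $a=0$, that $0+0+0$ is null, and that there is a unique element $-1$ with $1+(-1)+0$ null. We write $a+b+c=0$ for a null sum. Morphisms are multiplicative maps preserving $0$, $1$ and null sums.

The hyperfield $\Sg$ is $\{0,\pm1\}$, and a sum of three units is null if both signs occur. The hyperfields $\T$ and $\T_1$ both have underlying monoid $\mathbb R_{\ge0}$. A sum is null in $\T$ if its maximum occurs at least twice, and null in the \emph{triangular hyperfield} $\T_1$ if each term is at most the real sum of the other two.

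If $R$ is a set of sums of three \emph{units} of $P$, then $\past{P}{R}$ is the pasture obtained by declaring all multiples of these sums to be null. It has the same underlying monoid as $P$. The tensor product $P_1\otimes_{P_0}P_2$ is the push-out in the category of pastures. Its unit group is the push-out of the unit groups, and its null sums are the multiples of the images of null sums of $P_1$ and $P_2$.

\subsection{Representations of matroids over pastures}
In this subsection and the next, $M$ is any matroid of rank $r$ on $E$. A \emph{$P$-representation} of $M$ is an alternating function $\phi\colon E^r\to P$ that is nonzero exactly on the ordered bases and satisfies the \emph{three-term relations}
\[
 \phi(J,a,b)\phi(J,c,d)-\phi(J,a,c)\phi(J,b,d)+\phi(J,a,d)\phi(J,b,c)=0
\]
for $J\in E^{r-2}$ and $a,b,c,d\in E$. This is equivalent to the definition by hyperplane functions used in \cite[Section 2]{BLWZ}. Two representations are \emph{isomorphic} if they differ by a scalar. \emph{Rescaling} by $c\colon E\to P^\times$ multiplies $\phi(e_1,\dots,e_r)$ by $c(e_1)\cdots c(e_r)$, and \emph{rescaling classes} are taken up to rescaling and isomorphism. Comparing bases that differ in one element shows that $c$ fixes the isomorphism class of $\phi$ exactly when $c$ is constant on each connected component of $M$.

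The next two lemmas are standard (cf.\ \cite{BB19}). We prove them because sums in a pasture cannot be manipulated freely.

\begin{lemma}\label{lem:factor}
Let $A\subseteq E$ have rank $k$. There are representations $\phi|_A$ of $M|A$ and $\nu$ of $M/A$, unique up to isomorphism, with $\phi(Y,X)=\nu(Y)\,\phi|_A(X)$ for all $Y\in E^{r-k}$ and $X\in A^k$.
\end{lemma}

\begin{proof}
It suffices to show that $\phi(Y,X)\phi(Y',X')=\phi(Y,X')\phi(Y',X)$ for bases $X,X'$ of $A$ and $Y,Y'$ of $M/A$. By basis exchange we may assume that each pair differs in one element. The identity is then a three-term relation in which one term vanishes, since one of its factors has $k+1$ arguments in $A$.
\end{proof}

A \emph{vector on $A$} is a formal product $\lambda e$ with $\lambda\in P$ and $e\in A$. We extend $\phi$ to tuples of vectors by pulling out the scalars; the three-term relations remain valid. We say that \emph{$u+v+w=0$ in $\phi$} if $\phi(u,Z)+\phi(v,Z)+\phi(w,Z)=0$ for all $Z\in E^{r-1}$. We identify $u$ with $v$ if $u-v+0=0$ in $\phi$. By Lemma \ref{lem:factor}, parallel elements are multiples of each other.

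\begin{lemma}\label{lem:vectors}
For vectors $u,v,w$ on $A$, we have $u+v+w=0$ in $\phi$ if and only if $u+v+w=0$ in $\phi|_A$.
\end{lemma}

\begin{proof}
The forward implication follows from Lemma \ref{lem:factor}. For the converse, we may therefore shrink $A$ to the set of elements underlying the nonzero vectors among $u,v,w$. Testing against $(v,w)$ shows that $r(A)\ne3$. If $r(A)\le1$, the claim follows from Lemma \ref{lem:factor}.

Let $r(A)=2$, with $u,v$ independent, say. Testing against $u$ and $v$ gives $\phi|_A(u,v)=\phi|_A(v,w)=\phi|_A(w,u)\neq0$. Let $Z\in E^{r-1}$. If $Z\cup A$ does not span $M$, all three terms vanish. Otherwise we may write $Z=(z,Y)$ with $Y$ a basis of $M/A$. The three-term relation for $Y$ and $z,u,v,w$ reads
\[
 \phi(z,u,Y)\phi(v,w,Y)+\phi(z,v,Y)\phi(w,u,Y)+\phi(z,w,Y)\phi(u,v,Y)=0 .
\]
The three second factors are the same unit, and we cancel it.
\end{proof}

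\subsection{The universal pasture and the foundation}
Let $\cX^I_M(P)$ and $\cX^R_M(P)$ be the sets of isomorphism classes and of rescaling classes of $P$-representations. These functors are represented by the \emph{universal pasture} $\tilde F_M$ and the \emph{foundation} $F_M$, respectively \cite{BL21,BL25}. By the Yoneda lemma, restriction to $A$ defines morphisms $\tilde F_{M|A}\to\tilde F_M$ and $F_{M|A}\to F_M$.

If $Z$ is a basis of a hyperplane $H$, we call $h=\phi(\,\cdot\,,Z)$ a \emph{hyperplane function} for $H$. By Lemma \ref{lem:factor} it is determined by $H$ up to a scalar. Let $\{p,q,w\}$ be a triangle disjoint from $H$, and let $h'$ belong to a hyperplane that meets the triangle in $w$ only. Put
\begin{equation}\label{eq:cross}
 \cro{p}{q}{w}_H=\frac{h(p)\,h'(q)}{h(q)\,h'(p)} .
\end{equation}
This does not depend on $h'$, as $p$ and $q$ are parallel in $M/w$, and it is invariant under rescaling. Evaluating it on the universal classes defines elements of $\tilde F_M^\times$ and $F_M^\times$. If $u,v$ are nonzero multiples of $p,q$ and $u-v+\lambda w=0$ for some $\lambda$, then $h'(u)=h'(v)$, so
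\begin{equation}\label{eq:cross2}
 \cro{p}{q}{w}_H=h(u)/h(v).
\end{equation}

\subsection{Facts about generalized parallel connections}
From now on $M=P_T(M_1,M_2)$, with $T$ a modular flat of $M_2$. Modularity means that
\[
 r(\cl(A)\cap T)=r(A)+r(T)-r(A\cup T)\qquad\text{in $M_2$, for all }A\subseteq E_2 .
\]
We have $M|E_i=M_i$ and $r(M)=r(M_1)+r(M_2)-r(T)$, and $M/E_1$ equals $M_2/T$ up to loops \cite{Bry75}, \cite[Section 11.4]{Oxley}.

For a quadrangle and distinct $i,j,l$, the elements $t_{ij},t_{jl},t_{il}$ lie in $\cl(I\cup\{a_i,a_j,a_l\})\cap T$, which has rank $2$. If $t_{ij}$ and $t_{il}$ were parallel, then $I\cup\{a_i,t_{ij}\}$ would span both $a_j$ and $a_l$, which is impossible. So these three elements do form a triangle.

The following known fact is needed to pass from isomorphism classes to rescaling classes.

\begin{lemma}\label{lem:components}
Distinct components of $M_2|T$ lie in distinct components of $M_2$.
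\end{lemma}

\begin{proof}
Suppose that $M_2|T=M_2|T'\oplus M_2|T''$ and that a circuit $C$ of $M_2$ meets both $T'$ and $T''$. Choose $C$ with $|C-T|$ minimal. Then $C-T$ contains a circuit $D$ of $M_2/T$. Since $D$ is independent in $M_2$, modularity gives $t\in T$ such that $D\cup t$ is a circuit, say with $t\in T'$. Strong circuit elimination of some $d\in D$ gives a circuit $C'\subseteq(C\cup t)-d$ that meets $T''$. By minimality $C'$ avoids $T'$, so $C'\subsetneq C$, a contradiction.
\end{proof}

\section{The foundation of a generalized parallel connection}\label{sec:GPC}

Theorem \ref{thmA} will follow from a statement about representations.

\begin{thm}\label{thm:glue}
Compatible $P$-representations $\phi_1$ of $M_1$ and $\phi_2$ of $M_2$ glue if and only if $\phi_1$ satisfies every Ptolemy relation. The glued representation is unique up to isomorphism.
\end{thm}

Fix such a pair. Put $N=M/E_1$, $m=r(M_1)$, $k=r(T)$ and $s=r(N)$, so that $r(M)=s+m$. Let $\tau=\phi_2|_T$ and write $\phi_2(B,X)=\nu(B)\tau(X)$ as in Lemma \ref{lem:factor}. Extending $\nu$ by zero, we regard it as a representation of $N$. By Lemma \ref{lem:vectors}, a relation $u+v+w=0$ among vectors on $T$ has the same meaning in $\tau$, $\phi_1$ and $\phi_2$.

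\subsection{Projection into the modular flat}

\begin{lemma}\label{lem:meet}
For $A\in E_2^{s+1}$ there is a unique vector $\partial A$ on $T$ such that
\[
 \phi_2(A,Y)=\tau(\partial A,Y)\qquad\text{for all }Y\in T^{k-1}.
\]
It is alternating in $A$. It is nonzero exactly when $A$ is independent in $M_2$ and spans $N$, and it is then a vector on $\cl(A)\cap T$. Moreover:
\begin{enumerate}
\item If $B$ is a basis of $N$ and $e\in E_2$, then $\pi_Be:=\nu(B)^{-1}\partial(B,e)$ equals $e$ in the representation $\phi_2(B,\cdot\,)$ of $M_2/B$.
\item For $I\in E_2^{s-1}$ and $a,b,c\in E_2$,
\[
 \nu(I,c)\,\partial(I,a,b)+\nu(I,a)\,\partial(I,b,c)+\nu(I,b)\,\partial(I,c,a)=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $k=0$, everything holds with $\partial=0$, so let $k\geq1$. Uniqueness and alternation are clear. If $A$ is dependent in $M_2$ or does not span $N$, take $\partial A=0$. Otherwise we may write $A=(B,e)$ with $B$ a basis of $N$. By modularity $\cl(A)\cap T$ has rank one, and a non-loop $t$ in it is parallel to $e$ in $M_2/B$. So $e=\lambda t$ in $\phi_2(B,\cdot\,)$ for a unit $\lambda$, and $\partial A=\nu(B)\lambda t$ works. This proves (1) as well, since $e$ is a loop of $M_2/B$ when $(B,e)$ is dependent.

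For (2), test against an independent $Y\in T^{k-1}$, and choose $x\in T$ with $\tau(x,Y)\ne0$. We have $\phi_2(I,c,x,Y)=\nu(I,c)\tau(x,Y)$, and likewise for $a$ and $b$. So the required sum, multiplied by $\tau(x,Y)$, is the three-term relation of $\phi_2$ for $(I,Y)$ and $a,b,c,x$.
\end{proof}

For $e\in E_1$ put $\pi_Be=e$; this agrees with Lemma \ref{lem:meet} on $T$. Thus $\pi_B$ sends every element of $E$ to a vector on $E_1$, and we apply it to tuples entrywise. If $(I,a)$ and $(I,b)$ are bases of $N$, then for all $z\in E$ we have, in $\phi_1$,
\begin{equation}\label{eq:change}
 \pi_{Ib}z-\pi_{Ia}z+\frac{\nu(I,z)}{\nu(I,a)\nu(I,b)}\,\partial(I,a,b)=0 .
\end{equation}
Indeed, this is Lemma \ref{lem:meet}(2) for $z\in E_2$, and it is trivial for $z\in E_1$. Consequently, if $I$ is any independent set of $N$ and $z\in\cl_N(I)$, then basis exchange shows that $\pi_Bz$ is the same for all bases $B\supseteq I$ of $N$. We denote this vector by $\pi_Iz$.

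\subsection{The glued function}

\begin{lemma}\label{lem:psi}
There is a unique alternating function $\psi\colon E^{s+m}\to P$, nonzero exactly on the bases of $M$, such that
\begin{equation}\label{eq:psi}
 \psi(B,Z)=\nu(B)\,\phi_1(\pi_BZ)
\end{equation}
for every ordered basis $B$ of $N$ and every $Z\in E^m$. The pair $(\phi_1,\phi_2)$ glues if and only if $\psi$ satisfies the three-term relations, and every glued representation is then isomorphic to $\psi$.
\end{lemma}

\begin{proof}
Every basis of $M$ contains a basis $B$ of $N$. We have $(M/B)|E_1=M_1$. In $M/B$, an element $z\in E_2$ is a loop if $\pi_Bz=0$, and otherwise is parallel or equal to the element underlying $\pi_Bz$. So the right side of \eqref{eq:psi} is nonzero exactly when $(B,Z)$ is a basis of $M$. It is alternating in $B$ and in $Z$.

The bases of $N$ contained in a given basis of $M$ are connected by single exchanges. So $\psi$ is well defined once we check that \eqref{eq:psi} gives $\psi(I,a,b,Z')=-\psi(I,b,a,Z')$ when $(I,a)$ and $(I,b)$ are bases of $N$. With $v=\partial(I,a,b)$, the two sides are $\phi_1(v,\pi_{Ia}Z')$ and $\phi_1(v,\pi_{Ib}Z')$. Since $\phi_1(v,v,\dots)=0$, relation \eqref{eq:change} lets us change $\pi_{Ia}$ to $\pi_{Ib}$ one entry at a time.

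By \eqref{eq:psi}, $\psi(B,\cdot\,)$ is a multiple of $\phi_1$ on $E_1$. Let $W$ be a basis of $M_1/T$, hence of $M/E_2$, and write $\phi_1(X,W)=\gamma\,\tau(X)$ for $X\in T^k$. For $Z\in E_2^k$, Lemma \ref{lem:meet}(1) gives
\[
 \psi(B,Z,W)=\gamma\,\nu(B)\tau(\pi_BZ)=\gamma\,\phi_2(B,\pi_BZ)=\gamma\,\phi_2(B,Z).
\]
Every basis of $M_2$ contains a basis of $N$, so $\psi(\,\cdot\,,W)=\gamma\phi_2$ on $E_2$. Hence if $\psi$ is a representation, it has the required restrictions.

Conversely, let $\chi$ be a representation of $M$ with these restrictions. By Lemma \ref{lem:factor}, $\chi(B,Z)=\nu'(B)\phi_1(Z)$ for $Z\in E_1^m$. Taking $Z=(X,W)$ shows that $\nu'$ is a constant multiple of $\nu$. The representation $\chi(B,\cdot\,)$ of $M/B$ restricts on $E_2$ to a multiple of $\phi_2(B,\cdot\,)$. So $z=\pi_Bz$ in $\chi(B,\cdot\,)$ for all $z\in E$, by Lemmas \ref{lem:meet}(1) and \ref{lem:vectors}. Therefore $\chi(B,Z)=\nu'(B)\phi_1(\pi_BZ)$ for all $Z\in E^m$.
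\end{proof}

\begin{lemma}\label{lem:relations}
Let $J=(I,J')\in E^{s+m-2}$, where $I$ is a maximal subtuple that is independent in $N$, and let $a_1,\dots,a_4\in E$. The three-term relation of $\psi$ for $J$ and $a_1,\dots,a_4$ holds, except possibly when $(I;a_1,\dots,a_4)$ is a quadrangle and $h=\phi_1(\,\cdot\,,\pi_IJ')$ is nonzero at every $t_{ij}$. In that case it is equivalent to the Ptolemy relation for this quadrangle and the hyperplane $H=h^{-1}(0)$ of $M_1$.
\end{lemma}

\begin{proof}
Write $[a,b]=\psi(I,a,b,J')=\psi(J,a,b)$. If $|I|<s-2$, all brackets vanish. If $|I|=s-2$, then $[a,b]=\nu(I,a,b)\phi_1(\pi_IJ')$, and the relation follows from one for $\nu$. If $|I|=s$, then $[a,b]=\nu(I)\phi_1(\pi_Ia,\pi_Ib,\pi_IJ')$, and the relation follows from one for $\phi_1$.

So let $|I|=s-1$, and put $\nu_a=\nu(I,a)$. By \eqref{eq:psi},
\[
 [a,b]=\nu_a\,h(\pi_Ib)\ \text{ if }\nu_b=0,\qquad [a,b]=h(\partial(I,a,b))\ \text{ if }\nu_a\nu_b\ne0 .
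\]
It follows that for all $a,b,c\in E$,
\begin{equation}\label{eq:triangle}
 \nu_c[a,b]-\nu_b[a,c]+\nu_a[b,c]=0 .
\end{equation}
Indeed, this comes from Lemma \ref{lem:meet}(2) if $\nu_a\nu_b\nu_c\neq0$. If, say, $\nu_c=0$, then the last two terms cancel. We now distinguish four cases.

\smallskip\noindent\textbf{Case 1:} some $\nu_{a_i}$ is zero, say $\nu_{a_4}=0$. Then $[a_i,a_4]=\nu_{a_i}h(\pi_Ia_4)$, so the relation is $h(\pi_Ia_4)$ times \eqref{eq:triangle} for $a_1,a_2,a_3$.

\smallskip
In the remaining cases all $\nu_{a_i}$ are units. Put
\[
 u_{ij}=\frac{\partial(I,a_i,a_j)}{\nu_{a_i}\nu_{a_j}},\qquad x_{ij}=h(u_{ij}).
\]
Then $u_{ji}=-u_{ij}$ and $u_{ij}+u_{jl}+u_{li}=0$, and the same holds for the $x_{ij}$. The relation to be checked is a unit multiple of
\begin{equation}\label{eq:x}
 x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}=0 .
\end{equation}

\smallskip\noindent\textbf{Case 2:} some $x_{ij}$ with $i\ne j$ is zero, say $x_{12}=0$. Then $x_{13}=x_{23}$ and $x_{14}=x_{24}$, so \eqref{eq:x} holds.

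\smallskip\noindent\textbf{Case 3:} all these $x_{ij}$ are nonzero, and three of the $a_i$, say $a_1,a_2,a_3$, are dependent in $M_2/I$. The $a_i$ are pairwise independent in $M_2/I$, because $u_{ij}\ne0$. So the three sets $I\cup\{a_i,a_j\}$ with $i<j\le3$ have the same closure. Hence there is a non-loop $t\in T$ with $u_{ij}=\lambda_{ij}t$ for $i<j\le 3$, and $\lambda_{12}-\lambda_{13}+\lambda_{23}=0$. We claim that
\begin{equation}\label{eq:linear}
 \lambda_{12}u_{34}-\lambda_{13}u_{24}+\lambda_{23}u_{14}=0 .
\end{equation}
Test this against $g=\tau(\,\cdot\,,Y)$ with $Y\in T^{k-1}$. The values $g(u_{ij})=\phi_2(I,a_i,a_j,Y)/\nu_{a_i}\nu_{a_j}$ satisfy \eqref{eq:x}, since $\phi_2$ is a representation. If $g(t)\ne0$, dividing by $g(t)$ gives the required null sum. If $g(t)=0$, then $g(u_{14})=g(u_{24})=g(u_{34})$, and the sum is a multiple of $\lambda_{12}-\lambda_{13}+\lambda_{23}$. This proves \eqref{eq:linear}. Applying $h$ to it and multiplying by $h(t)$ gives \eqref{eq:x}.

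\smallskip\noindent\textbf{Case 4:} none of the above. Then $(I;a_1,\dots,a_4)$ is a quadrangle, $u_{ij}$ is a nonzero multiple of $t_{ij}$, and $h$ is a hyperplane function for a hyperplane $H$ containing no $t_{ij}$. By \eqref{eq:cross2}, the four cross ratios in \eqref{eq:ptolemy} are, in order,
\[
 x_{12}/x_{13},\qquad x_{34}/x_{24},\qquad x_{14}/x_{13},\qquad x_{23}/x_{24}.
\]
So \eqref{eq:ptolemy} is \eqref{eq:x} divided by $x_{13}x_{24}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Every Ptolemy relation occurs in Lemma \ref{lem:relations}, with $J'$ a basis of $H$. So $\psi$ satisfies all three-term relations exactly when $\phi_1$ satisfies all Ptolemy relations. Now apply Lemma \ref{lem:psi}.
\end{proof}

\subsection{Passing to foundations}

\begin{proof}[Proof of Theorem \ref{thmA}]
A morphism from $\past{(\tilde F_{M_1}\otimes_{\tilde F_T}\tilde F_{M_2})}{R}$ to $P$ is a compatible pair of isomorphism classes that satisfies the Ptolemy relations. By Theorem \ref{thm:glue}, restriction identifies $\cX^I_M(P)$ with the set of such pairs, naturally in $P$. The Yoneda lemma gives the statement for universal pastures.

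Similarly, a morphism from $\past{(F_{M_1}\otimes_{F_T}F_{M_2})}{R}$ to $P$ is a pair of rescaling classes that have the same restriction to $T$ and satisfy the Ptolemy relations. Restriction maps $\cX^R_M(P)$ to the set of such pairs. This map is surjective, since we can rescale $\phi_2$ to make a pair compatible and then glue.

For injectivity, let $\chi$ and $\chi'$ represent $M$ and have the same rescaling classes on $E_1$ and on $E_2$. After rescaling $\chi'$, we may assume that $\chi|_{E_1}\cong\chi'|_{E_1}$. Let $c\colon E_2\to P^\times$ rescale $\chi|_{E_2}$ to a multiple of $\chi'|_{E_2}$. Then $c|_T$ fixes the isomorphism class of $\chi|_T$, so it is constant on the components of $M|T$. By Lemma \ref{lem:components}, it extends to a function $c'\colon E_2\to P^\times$ that is constant on the components of $M_2$. Replacing $c$ by $c/c'$, we may assume that $c=1$ on $T$, and we extend $c$ by $1$ to $E$. The rescaling of $\chi$ by $c$ and the representation $\chi'$ now have isomorphic restrictions to $E_1$ and to $E_2$. They are isomorphic by Theorem \ref{thm:glue}.

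Finally, each relation in $R$ is a sum of three units, so imposing $R$ does not change the underlying monoid.
\end{proof}

\begin{rem}
Both cases of \cite[Theorem A]{BLWZ} follow. Suppose that $T$ is modular in $M_1$ and that $H$ contains no $t_{ij}$. Then $H\cap T$ is a hyperplane of $M|T$, so $h$ is proportional on $T$ to some $\tau(\,\cdot\,,Y)$. Thus \eqref{eq:x} is a three-term relation of $\phi_2$ up to a unit, and it holds for every compatible pair. Next let $M_2=\Theta_n$ with $n\ge3$ (the case $n=2$ only adds parallel elements). Then $M_2/T\cong U_{n-2,n}$ has only three-element cocircuits. The four elements of a quadrangle lie in a cocircuit of $M_2/T$, so $R$ is empty.

In the counterexample of \cite[Section 3]{BLWZ}, we have $M_2=\Gamma_6$, and exactly one hyperplane of $M_1$ avoids $T$. So there is one Ptolemy relation, up to reordering the $a_i$. This agrees with the single extra hexagon found there by computer.
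\end{rem}

\begin{ex}
Consider the eight-element matroid $\Gamma_3^+=P_T(U_{2,4},F_7)$. We have $F_T=\F_1^\pm$, $F_{F_7}=\F_2$ and $F_{U_{2,4}}=\past{\F_1^\pm(\alpha,\beta)}{\alpha+\beta-1}$ by \cite{BL25}. Here $t_{12}=t_{34}$, $t_{13}=t_{24}$ and $t_{14}=t_{23}$, so Theorem \ref{thmA} gives
\[
 F_{\Gamma_3^+}\cong\past{\F_1^\pm(\alpha,\beta)}{1+1,\ \alpha+\beta-1,\ \alpha^2+\beta^2-1}.
\]
Let $P=F_{U_{2,4}}\otimes\F_2$, whose unit group is free abelian on $\alpha,\beta$. If $y+z-1=0$ for units $y,z$ of $P$, then $y$ or $y^{-1}$ is one of $\alpha,\beta,\alpha/\beta$, so $y$ is not a square. Hence there is no morphism $F_{\Gamma_3^+}\to P$. Thus $U_{2,4}$ and $F_7$ are $P$-representable, but their connection along a triangle is not.
\end{ex}

\section{Obstructions to the tensor product formula}\label{sec:obstructions}

\subsection{Fixing the modular side}
The next two propositions prove Theorem \ref{thmB}, because $R$ is empty when there is no quadrangle.

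\begin{prop}\label{prop:sharp}
Suppose that $(M_2,T)$ has a quadrangle, and let $M_1$ be obtained from $M_2|T$ by freely adding a set $H_0$ of $r(T)-1$ elements, without raising the rank. Then there is a compatible pair of $\T_1$-representations that does not glue. In particular, $\theta$ is not an isomorphism.
\end{prop}

\begin{proof}
In $\T_1$ we have $-1=1$. The indicator function of the bases of any matroid is a $\T_1$-representation, because by basis exchange a three-term relation never has exactly one nonzero term. Let $\phi_2$ be this function for $M_2$. Define $\phi_1$ to be $2$ on the bases $H_0\cup t$ with $t$ parallel or equal to $t_{12}$ or $t_{34}$, and $1$ on all other bases of $M_1$.

To check that $\phi_1$ is a representation, we may assume that $M_1$ is simple, since $\phi_1$ does not distinguish parallel elements. We need only consider three-term relations in which all entries of $J,a,b,c,d$ are distinct. The two sets in one term then differ in two elements, so they cannot both contain $H_0$. Hence every term is $0$, $1$ or $2$. If no term is $2$, the relation is the same as for the indicator function. Otherwise some factor is $\phi_1(H_0\cup t)$, and the four factors of the other two terms belong to sets obtained from $H_0\cup t$ by exchanging one element. All such sets are bases, as $M_1$ is simple and $H_0$ was added freely. So all three terms lie in $\{1,2\}$, and their sum is null.

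Since $r(T)\ge2$, the set $H_0$ is nonempty and $\phi_1|_T$ is the indicator function. So the pair is compatible. The hyperplane $H=\cl(H_0)$ contains no $t_{ij}$. Each of $t_{13},t_{14},t_{23},t_{24}$ lies in a triangle with $t_{12}$ and in a triangle with $t_{34}$, so it is parallel to neither. The left side of \eqref{eq:ptolemy} is therefore $4+1+1$, which is not null.
\end{proof}

We use the following fact from \cite[Section 4.3]{Oxley}: if a connected matroid $K$ has at least two elements and no two-element cocircuit, then every circuit of $K$ contains an element $e$ such that $K\backslash e$ is connected.

\begin{prop}
If a component $S$ of $M_2/T$ satisfies $r(S)+r(T)-r(S\cup T)\ge3$, then $(M_2,T)$ has a quadrangle.
\end{prop}

\begin{proof}
Consider the minors $L=(M_2/C)|(T\cup A)$, where $A$ and $C$ are disjoint subsets of $E_2-T$ and $C$ is independent in $M_2/T$, such that the matroid $K=(L/T)|A$ is connected and $r_L(A)-r_K(A)\ge3$. One example is given by $C=\varnothing$ and $A=S$. Choose one with $|A|$ minimal.

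Then $K$ has no two-element cocircuit, since contracting one of its elements would keep $K$ connected and lower both ranks by one. Also $A$ is independent in $L$. Otherwise a circuit of $L|A$ contains a circuit of $K$, and hence an element $e$ with $K\backslash e$ connected; deleting $e$ changes neither rank.

So $K^*$ is connected of rank at least $3$, and it therefore has a circuit with at least four elements. (If all its circuits had size at most $3$, its simplification would contain two triangles with one common point, and their other four points would form a circuit.) Choose $a_1,\dots,a_4$ in this cocircuit of $K$, and let $I_0$ be the union of $C$ and a basis of the complementary hyperplane of $K$. The $a_i$ are independent in $M_2/I_0$ and pairwise parallel in $M_2/(T\cup I_0)$. Extend $I_0\cup a_1$ to a basis $I\cup a_1$ of $M_2/T$, with $a_1\notin I$. Then $I-I_0$ is independent in $M_2/(T\cup I_0\cup\{a_1,\dots,a_4\})$, so the $a_i$ remain independent in $M_2/I$. Thus $(I;a_1,\dots,a_4)$ is a quadrangle.
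\end{proof}

\subsection{The four minimal obstructions}

\begin{prop}\label{prop:local}
Suppose that a compatible pair of $P$-representations of $M_1$ and $M_2$ does not glue. Then for some $n\in\{3,4,5,6\}$, the matroid $M$ has a $\Gamma_n^+$-minor, $M_1$ has a $U_{2,n+1}$-minor, and some compatible pair of $P$-representations of $U_{2,n+1}$ and $\Gamma_n$ does not glue.
\end{prop}

\begin{proof}
Keep the notation of Section \ref{sec:GPC}. By Theorem \ref{thm:glue}, the Ptolemy relation fails for some quadrangle $(I;a_1,\dots,a_4)$ and some hyperplane $H$. Choose a basis $J\subseteq H$ of $M_1/\{t_{12},t_{13}\}$, and extend it to a basis $(e,J)$ of $H$. Let $T'$ be the set of the $t_{ij}$, and put
\[
 L=\big(M/(I\cup J)\big)\big|\big(T'\cup\{e,a_1,\dots,a_4\}\big),\qquad L_1=L|(T'\cup e),\qquad L_2=L\backslash e .
\]
The matroid $L$ has rank $3$, and $L_1=(M_1/J)|(T'\cup e)$ is a line of $L$ containing no $a_i$. Since $H$ avoids $T'$, no $t_{ij}$ is a loop of $L$ or parallel to $e$. The set $T'$ has rank $2$ in $L$, and $\{a_i,a_j\}$ spans $t_{ij}$. So $T'$ is a modular line of $L_2$, and $L=P_{T'}(L_1,L_2)$.

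The function $\phi_1'=\phi_1(\,\cdot\,,\cdot\,,J)$ represents $L_1$. We claim that $\phi_2'=\psi(I,\cdot\,,\cdot\,,\cdot\,,J)$ represents $L_2$. Its three-term relations are those of $\psi$ for a tuple $(I,w,J)$ and four elements of $L_2$, where $w$ is also in $L_2$. By Lemma \ref{lem:relations}, such a relation can fail only if $w\in T'$, the four elements are the $a_i$, and $\phi_1(\,\cdot\,,w,J)$ vanishes nowhere on $T'$. But this function vanishes at $w$, which proves the claim.

For $y,y'\in T'$, formula \eqref{eq:psi} gives
\[
 \phi_2'(a_i,y,y')=\nu(I,a_i)\,\phi_1'(y,y'),\qquad \phi_2'(a_i,a_j,y)=\phi_1'(\partial(I,a_i,a_j),y).
\]
So $(\phi_1',\phi_2')$ is compatible, and the function that Lemma \ref{lem:psi} attaches to it takes $(a_i,a_j,e)$ to
\[
 \phi_1'(\partial(I,a_i,a_j),e)=\psi(I,a_i,a_j,e,J).
\]
By the choice of the quadrangle and of $H$, these values violate a three-term relation. Hence $(\phi_1',\phi_2')$ does not glue, and by Theorem \ref{thm:glue} it violates a Ptolemy relation. In particular $(L_2,T')$ has a quadrangle, so no three $a_i$ are collinear in $L_2$. Deleting parallel elements from $T'$ turns $L_1$, $L_2$ and $L$ into $U_{2,n+1}$, $\Gamma_n$ and $\Gamma_n^+$ for some $n$, and the violated relation is unchanged.
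\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part (2) is immediate from Proposition \ref{prop:local}. If $\theta$ is not an isomorphism, then by Theorem \ref{thmA} some Ptolemy relation fails in $P=F_{M_1}\otimes_{F_T}F_{M_2}$. The canonical morphisms $F_{M_i}\to P$ then give a compatible pair that does not glue, so $M$ has a $\Gamma_n^+$-minor. The last assertion of (1) is Proposition \ref{prop:sharp} with $M_2=\Gamma_n$.
\end{proof}

The same argument gives the following, since $\Gamma_3^+$ contains $F_7$ and the other $\Gamma_n^+$ contain $U_{2,5}$.

\begin{cor}
The morphism $\theta$ is an isomorphism if $M_1$ is binary, or if $M$ has no minor isomorphic to $F_7$ or $U_{2,5}$.
\end{cor}

\begin{rem}
For an individual connection, a $\Gamma_n^+$-minor does not force failure. For example, $\theta$ is an isomorphism for two copies of $\mathrm{PG}(2,4)$ connected along a line, which is modular in both. The exact criterion is that every relation in $R$ is already null in the tensor product.
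\end{rem}

\subsection{Application to oriented and valuated matroids}

Call a pasture \emph{Ptolemaic} if \eqref{eq:x} holds for all units $x_{ij}=-x_{ji}$, indexed by distinct $i,j\in\{1,2,3,4\}$, such that $x_{ij}+x_{jl}+x_{li}=0$ whenever $i,j,l$ are distinct. Over a Ptolemaic pasture $P$, Lemma \ref{lem:relations} shows that every compatible pair glues. So Theorem \ref{thmA} gives
\begin{equation}\label{eq:fibre}
 \cX_M(P)=\cX_{M_1}(P)\times_{\cX_{M|T}(P)}\cX_{M_2}(P)
\end{equation}
for both $\cX=\cX^I$ and $\cX=\cX^R$. Partial fields are Ptolemaic, since \eqref{eq:x} follows from $x_{ij}=x_{1j}-x_{1i}$ in the ambient ring. This recovers the gluing theorems of \cite{Bry75,MWZ}.

\begin{proof}[Proof of Corollary \ref{corD}]
Orientations and valuations up to a scalar are the isomorphism classes of representations over $\Sg$ and $\T$, respectively \cite{BB19}. So we must show that these pastures are Ptolemaic. Note that the validity of \eqref{eq:x} is unaffected by permuting the indices.

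Over $\Sg$, draw an arc from $i$ to $j$ when $x_{ij}=1$. This tournament has no directed triangle, so it is transitive. After relabelling we have $x_{ij}=1$ for $i<j$, and \eqref{eq:x} reads $1-1+1=0$, which is true.

Over $\T$, relabel so that $x_{12}$ is smallest. Then $x_{13}=x_{23}$ and $x_{14}=x_{24}$, so the last two terms of \eqref{eq:x} both equal $x_{13}x_{14}$. The first term is at most $\min(x_{13},x_{14})\max(x_{13},x_{14})$. Hence the maximum occurs twice.

If $M|T$ is regular, then $\cX^R_{M|T}(\Sg)$ is a single point \cite{BL21}, and the last assertion follows from \eqref{eq:fibre}.
\end{proof}

\begin{ex}
The analogue of Corollary \ref{corD} fails for the \emph{phase hyperfield}. Its units are the complex numbers of modulus one, and a sum is null if some combination of its terms with positive coefficients vanishes. Let $\phi_2$ be the sign of the determinant on the following real representation of $\Gamma_4$:
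\[
 a_1=(1,0,0),\quad a_2=(1,1,0),\quad a_3=(1,1,1),\quad a_4=(1,0,1),
\]
\[
 t_{12}=(0,1,0),\quad t_{13}=(0,1,1),\quad t_{14}=(0,0,1),\quad t_{24}=(0,-1,1).
\]
Extend $\phi_2|_T$ to a function $\phi_1$ on $U_{2,5}$, with new element $p$, by letting $\phi_1(t,p)$ be $1$, $e^{\pi i/3}$, $i$ and $e^{3\pi i/4}$ on the four points $t$ above, in order. These phases occur in counterclockwise order in an open half-plane, so $\phi_1$ is a representation. The left side of \eqref{eq:x} is $-1-e^{13\pi i/12}-1$, which is not null. So the pair does not glue.
\end{ex}

\end{document}
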